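\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\providecommand{\qed}{\hfill$\Box$}
\journal{}

\begin{document}

\title{On a kinetic chemotaxis system with delocalized, gradient dependent turning kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the Othmer--Dunbar--Alt kinetic equation in $\R^N$, $N\ge2$, coupled with an elliptic equation for a chemical signal ``$v$''. A cell located at $x$ changes its velocity from $\xi'$ to $\xi$ at a rate which depends on the signal both ahead of it and behind it, for instance at a rate bounded by
$$C\left(1+v(x+\xi)+v(x-\xi')+|\nabla v(x+\xi)|^p+|\nabla v(x-\xi')|^p\right).$$
For $p=1$ and $N=3$, global existence was known under a smallness condition on the data. We prove it for data of any size, in every dimension, if
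$$1\le p\le \frac{N}{N-1},$$
even when the second derivatives of $v$ at both points are added to the bound. This answers a question of Bournaveas, Calvez, Guti\'errez and Perthame. For every $p>N/(N-1)$ we construct a kernel for which a solution collapses in finite time.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Chemotaxis, kinetic equations, global existence of solutions, critical exponent}

\section{Introduction}\label{s1}

Bacteria such as \emph{E. coli} swim along straight lines and, from time to time, stop to choose a new direction. They find favorable regions because these turns are biased by the chemicals around them. The kinetic description of this motion is due to Alt \cite{Alt} and Othmer, Dunbar and Alt \cite{ODA}. The system of Keller and Segel \cite{KS} is recovered from it as a diffusion limit, see Chalub, Markowich, Perthame and Schmeiser \cite{CMPS}.

Let $N\geq2$ and let $V\subset\R^N$, the set of velocities, be bounded and of positive Lebesgue measure. We denote by $f(t,x,\xi)$ the density of cells with velocity $\xi\in V$, by ``$u$'' their spatial density and by ``$v$'' the concentration of the chemical. For $x\in\R^N$ and $t>0$ the system reads
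\begin{equation}\label{e1}
f_t+\xi\cdot\nabla_x f=\int_V\big[T(t,x,\xi,\xi')f(t,x,\xi')-T(t,x,\xi',\xi)f(t,x,\xi)\big]\,d\xi',
\end{equation}
\begin{equation}\label{e2}
-\Delta v+\alpha v=u:=\int_V f\,d\xi,
\end{equation}
with initial data
\begin{equation}\label{e3}
f(0,x,\xi)=f_0(x,\xi)\ge0,\qquad \int_{\R^N}\int_V f_0=M>0 .
\end{equation}
Here $\alpha>0$, or $\alpha=0$ and $N\ge3$, and (\ref{e2}) means $v=G*u$, where $G$ is the Bessel or the Newtonian kernel. The turning kernel $T=T[v]$ is the rate of the change from $\xi'$ to $\xi$. Its dependence on the signal at $x-\xi'$ models the memory of the cell, and its dependence on the signal at $x+\xi$ models sensing in the new direction.

For large data, global solutions have been obtained when $T$ is bounded by a multiple of one of the following expressions:
\begin{itemize}
\item $1+v(x+\xi)+v(x-\xi')$, for $N=3$, see \cite{CMPS};
\item either $1+(v+|\nabla v|)(x+\xi)$ or $1+(v+|\nabla v|)(x-\xi')$ for $N=3$, and their sum for $N=2$, see Hwang, Kang and Stevens \cite{HKS};
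\item $1+(v+|\nabla v|)(x+\xi)+v(x-\xi')$, for $N=3$, see Bournaveas, Calvez, Guti\'errez and Perthame \cite{BCGP};
\item $1+(v+|\nabla v|+|D^2v|)(x+\xi)$, without memory terms, for $N\ge2$ and $\alpha>0$, see \cite{BCGP}.
\end{itemize}
The terms at $x+\xi$ and at $x-\xi'$ require different dispersion estimates, and this has left two problems open. The first one is global existence for large data, in dimension three, under the assumption
\begin{equation}\label{Q1}
0\le T\le C\big(1+v(x+\xi)+v(x-\xi')+|\nabla v(x+\xi)|+|\nabla v(x-\xi')|\big).
\end{equation}
In \cite{BCGP} it is proved for data which are small in $L^a$, $3/2\le a\le 2$; see also the discussion in Bournaveas and Calvez \cite[Section 1]{BC1}. The second one, posed at the end of Section 3 of \cite{BCGP}, is whether the last two items of the list can be combined, i.e., whether one can allow
\begin{equation}\label{Q2}
0\le T\le C\big(1+v(x+\xi)+v(x-\xi')+|\nabla v(x+\xi)|+|D^2 v(x+\xi)|\big).
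\end{equation}
To our knowledge neither problem has been solved. The shifts cannot be removed: for a kernel proportional to $(\xi\cdot\nabla v(x))_+$, solutions of large mass may blow up already in the plane, see Bournaveas and Calvez \cite{BC2}.

Our starting point is the work of Negreanu and Tello \cite{NT} on the parabolic equation
$$u_t-\Delta u=-\operatorname{div}\left(\chi u|\nabla v|^{p-2}\nabla v\right)$$
coupled with a Poisson equation (for blow-up in systems of this type see Winkler \cite{W} and Tello \cite{T}). They bound $\nabla v$ in $L^s$, $s<N/(N-1)$, by the mass alone, insert this bound in the evolution of $\int u^q$, and raise $q$ until $\nabla v$ is bounded. We apply this scheme to $\iint f^q$. The $L^s$ bound also appears in the kinetic papers above, but there it is used in Duhamel's formula, after the loss term has been discarded. In the evolution of $\iint f^q$ the loss term remains available and plays the role of the diffusion in \cite{NT}. In the limit case, which contains (\ref{Q2}), the mass no longer provides the first step of the iteration and a further argument is needed.

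We write $Jv=(v,\nabla v,D^2v)$ and consider kernels of the form
\begin{equation}\label{H0}
T[v]=\Theta\big(t,x,\xi,\xi',Jv(t,x),Jv(t,x\pm\xi),Jv(t,x\pm\xi')\big),
\end{equation}
where $\Theta$ is a Borel function, continuous with respect to the five values of $Jv$. We assume that, for some $\chi>0$ and all values of the arguments of $\Theta$,
\begin{equation}\label{H}
\begin{gathered}
0\le T[v](t,x,\xi,\xi')\le A(t,x,\xi)+A(t,x,\xi'),\\
A(t,x,\xi):=\chi\big(1+h(t,x+\xi)+h(t,x-\xi)\big),
\end{gathered}
\end{equation}
where, in the \emph{subcritical case},
\begin{equation}\label{Hs}
h=|v|+|\nabla v|^p,\qquad 1\le p<\frac N{N-1},
\end{equation}
and, in the \emph{critical case},
\begin{equation}\label{Hc}
h=|v|+|\nabla v|^{\frac N{N-1}}+|D^2v| .
\end{equation}
Up to a change of $\chi$, the second case contains the first one. For uniqueness we use the condition
\begin{equation}\label{HL}
\begin{array}{l}
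\Theta \mbox{ does not depend on $D^2v$, and is Lipschitz continuous on bounded}\\
\mbox{sets of values of $(v,\nabla v)$, uniformly in $(t,x,\xi,\xi')$.}
\end{array}
\end{equation}

A prime on a function denotes evaluation at $\xi'$. A \emph{weak solution} in $[0,t_*)$ is a non-negative $f\in L^\infty_{loc}([0,t_*);L^1\cap L^q(\R^N\times V))$, for some $q>1$, such that $T[v]f'$ is integrable on $(0,\tau)\times B\times V^2$ for every $\tau<t_*$ and every ball $B$, and
\begin{equation}\label{weak}
\int_0^{t_*}\!\!\iint f(\psi_t+\xi\cdot\nabla_x\psi)+\int_0^{t_*}\!\!\iiint T[v]f'(\psi-\psi')+\iint f_0\,\psi(0)=0
\end{equation}
for all $\psi\in C^1_c([0,t_*)\times\R^{2N})$. It is \emph{global} if $t_*=\infty$. The following two theorems are proved in Sections \ref{s2} and \ref{s3}, respectively.

\begin{theorem}\label{t1}
Assume (\ref{H0}), (\ref{H}) and (\ref{Hs}). For every non-negative $f_0\in L^1\cap L^\infty(\R^N\times V)$, problem (\ref{e1})--(\ref{e3}) has a global weak solution, which preserves the mass and satisfies
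$$f\in L^\infty((0,\tau)\times\R^N\times V),\qquad v\in L^\infty(0,\tau;W^{1,\infty}(\R^N)),\qquad\mbox{for all }\tau<\infty .$$
If (\ref{HL}) holds, the solution is unique in this class.
\end{theorem}

\begin{theorem}\label{t2}
Assume (\ref{H0}), (\ref{H}) and (\ref{Hc}), and let $q_0\in(1,\infty)$. For every non-negative $f_0\in L^1\cap L^{q_0}(\R^N\times V)$, problem (\ref{e1})--(\ref{e3}) has a global weak solution, which preserves the mass and satisfies
$$f\in L^\infty(0,\tau;L^{q_0}(\R^N\times V)),\qquad\mbox{for all }\tau<\infty .$$
\end{theorem}

Theorem \ref{t1} with $p=1$ covers (\ref{Q1}), and Theorem \ref{t2} covers (\ref{Q2}), in both cases for every $N\ge2$. In Section \ref{s4} we show that the exponent $N/(N-1)$ cannot be increased within this class of kernels.

\section{Global existence of solutions in the subcritical case}\label{s2}

We first solve a truncated problem by Schauder's theorem. We then derive estimates which do not depend on the truncation and pass to the limit. We denote by $\|\cdot\|_q$ the norm of $L^q(\R^N)$ or $L^q(\R^N\times V)$, and we set
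$$\bar q:=\frac q{q-1},\qquad \mathcal D:=\partial_t+\xi\cdot\nabla_x .$$
By H\"older's inequality, $\|u\|_q\le|V|^{1/\bar q}\|f\|_q$. Constants may depend on $N$, $V$, $\alpha$, $\chi$, $M$ and the exponents involved. Three remarks collect the classical facts that we need.

\begin{remark}\label{rlin}\rm
Let $T\ge0$ be a given bounded kernel on $(0,\tau)$ and $0\le f_0\in L^1$. By Picard iteration in Duhamel's formula, the linear equation (\ref{e1}) has a unique weak solution in $L^\infty(0,\tau;L^1)$. It is non-negative and absolutely continuous along almost every characteristic. If $f_0\in L^q$, then
\begin{equation}\label{lin}
\|f(t)\|_q\le e^{|V|\,\|T\|_{L^\infty}t}\|f_0\|_q,\qquad 1\le q\le\infty,
\end{equation}
and $f\in C([0,\tau];L^q)$ for $q<\infty$. Let $R=\sup_V|\xi|$. Since $u_t+\operatorname{div}\int_V\xi f\,d\xi=0$, we have
\begin{equation}\label{mass}
\int_{\R^N}u(t)=M,\qquad \int_{|x|>r+Rt}u(t)\le\int_{|x|>r}u(0)\quad\mbox{for } r>0 .
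\end{equation}
\end{remark}

\begin{remark}\label{rell}\rm
The kernel $G$ satisfies $0\le G\le C(1+|x|^{1-N})$ and $|\nabla G|\le C|x|^{1-N}$. Let $P(x):=|x|^{1-N}{\bf 1}_{|x|<1}$. For $u$ of any sign, we obtain
\begin{equation}\label{ell}
|v|+|\nabla v|\le C\big(\|u\|_1+P*|u|\big),
\end{equation}
and Young's inequality gives
\begin{equation}\label{young}
\|P*|u|\,\|_s\le C\|u\|_q\qquad\mbox{if }\quad 0\le\frac1q-\frac1s<\frac1N .
\end{equation}
The map $u\mapsto D^2v$ and the Hardy--Littlewood maximal operator $\mathcal M$ are of weak type $(1,1)$ and bounded in $L^q$ for $1<q<\infty$, see H\"ormander \cite{Ho} and Stein \cite{St}.

In particular, suppose that $u_j\to u$ in $L^1((0,\tau)\times\R^N)$ and that $u_j$ is bounded in $L^\infty(0,\tau;L^1\cap L^q)$ for some $q>1$. Then $Jv_j\to Jv$ in $L^r_{loc}$ for $1<r<q$. By (\ref{H0}), $T[v_j]\to T[v]$ almost everywhere along a subsequence.
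\end{remark}

\begin{remark}\label{rav}\rm
The averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS} (see also DiPerna, Lions and Meyer \cite{DLM}) states that, for $1<q<\infty$ and $0<\sigma<\min\{1/q,1/\bar q\}$,
\begin{equation}\label{av}
\Big\|\int_VF\,d\xi\Big\|_{W^{\sigma,q}(\R^{1+N})}\le C\left(\|F\|_{L^q(\R^{1+N}\times V)}+\|\mathcal DF\|_{L^q(\R^{1+N}\times V)}\right).
\end{equation}
Let $f_j$ be solutions as in Remark \ref{rlin}, with the same $f_0$. Suppose that, for some $r>1$, $f_j$ and $\mathcal Df_j$ are bounded in $L^r((0,\tau)\times B\times V)$ for every ball $B$. Applying (\ref{av}) after a cut-off in $(t,x)$, we find that $u_j$ is relatively compact in $L^1_{loc}((0,\tau)\times\R^N)$. By (\ref{mass}) it is relatively compact in $L^1((0,\tau)\times\R^N)$.
\end{remark}

\begin{lemma}\label{ltrunc}
Assume (\ref{H0}) with $\Theta\geq0$, and let $0\le f_0\in L^1\cap L^{q_0}$ with $1<q_0<\infty$. For every integer $n\ge1$, problem (\ref{e1})--(\ref{e3}) with the kernel $\min\{n,T[v]\}$ has a solution $(f_n,u_n,v_n)$ in $[0,n]$.
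\end{lemma}
{\bf Proof.} Let $\mathcal K$ be the set of non-negative $\tilde u\in L^1((0,n)\times\R^N)$ such that
$$\|\tilde u(t)\|_1\le M,\qquad\|\tilde u(t)\|_{q_0}\le|V|^{1/\bar q_0}e^{|V|n^2}\|f_0\|_{q_0}\qquad\mbox{for a.e. }t .$$
It is closed and convex. For $\tilde u\in\mathcal K$, let $f$ solve the linear equation with kernel $\min\{n,T[G*\tilde u]\}$, and put $\Phi(\tilde u)=\int_Vf\,d\xi$. By Remarks \ref{rlin} and \ref{rav}, $\Phi(\mathcal K)$ is a relatively compact subset of $\mathcal K$.

Let $\tilde u_j\to\tilde u$ in $\mathcal K$. By Remark \ref{rell}, any subsequence has a further subsequence along which the kernels converge boundedly almost everywhere and the solutions converge weakly in $L^{q_0}$. The limit solves the linear problem associated with $\tilde u$, whose solution is unique. Hence $\Phi$ is continuous, and it has a fixed point by Schauder's theorem. \qed

\medskip
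We put $T_n=\min\{n,T[v_n]\}$, which still satisfies (\ref{H}). In the a priori estimates we take $n\geq\tau$ and omit the index $n$; no constant depends on it. We define
$$a_q(t):=\sup_{x\in\R^N}\|A(t,x,\cdot)\|_{L^q(V)} .$$
Since $h$ is evaluated at $x\pm\xi$, this quantity is controlled by local $L^q$ norms of $h$ in space.

The next lemma is the basic estimate. For symmetric kernels it is known that the loss term makes $\|f\|_q$ non-increasing, see \cite[Section 2]{BC1}. Here we use it only against the part of $T$ which is large because of $\xi'$.

\begin{lemma}\label{lq}
Assume (\ref{H}) and $f_0\in L^1\cap L^q$, $1<q<\infty$. Then
\begin{equation}\label{Lq}
\frac d{dt}\iint f^q+(q-1)\iiint T(f')^q\le(2q-1)|V|^{1/\bar q}\,a_q(t)\iint f^q .
\end{equation}
In particular, if $\int_0^\tau a_q$ is bounded independently of $n$, then
\begin{equation}\label{bound}
\sup_{t\le\tau}\|f(t)\|_q+\int_0^\tau\!\!\iiint T(f')^q\le C(\tau,f_0).
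\end{equation}
\end{lemma}
{\bf Proof.} We test (\ref{e1}) with $qf^{q-1}$ and exchange $\xi$ and $\xi'$ in the loss term, which gives
$$\frac d{dt}\iint f^q=q\iiint T\big(f'f^{q-1}-(f')^q\big).$$
We split the kernel as
\begin{equation}\label{split}
T=T^{(1)}+T^{(2)},\qquad T^{(1)}:=\min\{T,A\},\qquad 0\le T^{(2)}\le A' .
\end{equation}
Since $qf'f^{q-1}\le(f')^q+(q-1)f^q$ and $\int_VT^{(2)}d\xi'\le a_1\le|V|^{1/\bar q}a_q$, we have
$$q\iiint T^{(2)}\big(f'f^{q-1}-(f')^q\big)\le(q-1)|V|^{1/\bar q}a_q\iint f^q-(q-1)\iiint T^{(2)}(f')^q .$$
For the other part, H\"older's inequality in the velocity gives, at each $x$,
$$\int_V\int_VT^{(1)}f'f^{q-1}\le u\int_VAf^{q-1}d\xi\le u\,a_q\|f\|_{L^q(V)}^{q-1}\le|V|^{1/\bar q}a_q\int_Vf^q\,d\xi .$$
Adding both parts we get (\ref{Lq}). Gronwall's lemma gives (\ref{bound}). \qed

\begin{lemma}\label{linf}
Assume (\ref{H}), (\ref{Hs}) and $f_0\in L^1\cap L^\infty$. Then
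$$\|v(t)\|_{W^{1,\infty}(\R^N)}+\|f(t)\|_\infty\le C(\tau,f_0)\qquad\mbox{for }t\le\tau .$$
\end{lemma}
{\bf Proof.} Let
$$d:=\frac12\Big(1-p\,\frac{N-1}N\Big)\in\Big(0,\frac1{2N}\Big].$$
Suppose that $\sup_{t\le\tau}\|f\|_q\le C(\tau,f_0)$ for some $q\in[1,N]$. By (\ref{mass}) this is true for $q=1$. Define $r\in(q,\infty)$ by $1/r=1/q-d$. Then
$$p\Big(\frac1q-\frac1N\Big)\le\frac1q+p-1-\frac pN=\frac1q-2d<\frac1r,$$
so (\ref{young}) applies with $s=pr$. Together with (\ref{ell}) it gives
$$a_r(t)\le C\big(1+\|P*u(t)\|_{pr}^p\big)\le C(\tau,f_0).$$
By Lemma \ref{lq}, $\sup_{t\le\tau}\|f\|_r\le C(\tau,f_0)$.

After finitely many steps we reach an exponent $q>N$. Then (\ref{ell}) and (\ref{young}), with $s=\infty$, bound $v$ and $\nabla v$, and therefore $T$. The bound for $\|f\|_\infty$ follows from (\ref{lin}). \qed

\medskip
The passage to the limit is the same for both theorems, so we carry it out under (\ref{Hc}). We need the following bounds for $A$.

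\begin{lemma}\label{lE}
Assume (\ref{H}) and (\ref{Hc}). There exist a constant $c_0$ and a function $E\ge0$ such that
\begin{equation}\label{AE}
A(t,x,\xi)\le c_0+E(t,x+\xi)+E(t,x-\xi)
\end{equation}
and, for $1<q<\infty$,
\begin{equation}\label{Eb}
a_q(t)\le C\big(e+\|u(t)\|_q\big),\qquad\|E(t)\|_1\le C\log\big(e+\|u(t)\|_q\big).
\end{equation}
\end{lemma}
{\bf Proof.} Following Hedberg \cite{He}, we split the convolution at distance $\delta$ and obtain
$$|x|^{1-N}*u\le C\inf_{\delta>0}\big(\delta\,\mathcal Mu+\delta^{1-N}M\big)\le CM^{\frac1N}(\mathcal Mu)^{\frac{N-1}N}.$$
Hence $h\le C(1+g)$, where $g:=\mathcal Mu+|D^2v|$, and (\ref{AE}) holds with $E=C(g-1)_+$. Put $X=e+\|u\|_q$. By Remark \ref{rell}, $\|g\|_q\le CX$, which gives the bound for $a_q$, and
$$|\{g>\lambda\}|\le C\min\{M\lambda^{-1},X^q\lambda^{-q}\}.$$
Therefore
$$\int_{\R^N}(g-1)_+\le CM\int_1^{X^{\bar q}}\frac{d\lambda}\lambda+CX^q\int_{X^{\bar q}}^\infty\frac{d\lambda}{\lambda^q}\le C\log X+C\le C\log X .$$
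\qed

\begin{lemma}\label{llim}
Assume (\ref{H0}), (\ref{H}) and (\ref{Hc}). Suppose that, for some $q\in(1,\infty)$, the solutions $f_n$ satisfy (\ref{bound}) for every $\tau$. Then a subsequence converges, weakly-$*$ in $L^\infty(0,\tau;L^q)$ for every $\tau$, to a global weak solution of (\ref{e1})--(\ref{e3}) of mass $M$.
\end{lemma}
{\bf Proof.} Let $\Omega=(0,\tau)\times B\times V^2$, where $B$ is a ball. By (\ref{Eb}), $T_n$ is bounded in $L^q(\Omega)$. We write
$$T_nf_n'=T_n^{1/\bar q}\cdot T_n^{1/q}f_n' .$$
By (\ref{bound}) and H\"older's inequality, $T_nf_n'$ is bounded in $L^r(\Omega)$, where
$$\frac1r=\frac1{q\bar q}+\frac1q=1-\frac1{\bar q^2},\qquad 1<r<q .$$
So $f_n$ and $\mathcal Df_n$ are bounded in $L^r((0,\tau)\times B\times V)$. By Remarks \ref{rav} and \ref{rell} and a diagonal argument, there is a subsequence such that, for every $\tau$,
$$f_n\overset{*}{\rightharpoonup}f\ \mbox{ in }L^\infty(0,\tau;L^q),\qquad u_n\to u\ \mbox{ in }L^1((0,\tau)\times\R^N),\qquad T_n\to T[v]\ \mbox{ a.e.},$$
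where $u=\int_Vf\,d\xi$ and $v=G*u$. In particular $\|u(t)\|_1=M$ for a.e. $t$.

By Egorov's theorem, outside a subset of $\Omega$ of arbitrarily small measure, $T[v]$ is bounded and $T_n\to T[v]$ uniformly. Hence every weak limit of $T_nf_n'$ in $L^r(\Omega)$ equals $T[v]f'$, and we may pass to the limit in (\ref{weak}). \qed

\begin{lemma}\label{luniq}
Assume (\ref{H0}), (\ref{HL}), and (\ref{H}) with $h=|v|+|\nabla v|^p$ for any $p\ge1$. Let $f_0\in L^1\cap L^\infty$ and $q>N$. There is at most one weak solution in $L^\infty_{loc}([0,t_*);L^1\cap L^q)$.
\end{lemma}
{\bf Proof.} Let $f$ and $\tilde f$ be two such solutions and let $\tau<t_*$. By (\ref{ell}) and (\ref{young}), the signals and their gradients are bounded in $(0,\tau)$. So are the kernels and, by Remark \ref{rlin}, so are $f$ and $\tilde f$.

Put $y(t)=\|f(t)-\tilde f(t)\|_1$. By (\ref{HL}) and (\ref{ell}), $|T[v]-T[\tilde v]|$ is at most a constant times the sum of the values of $y+P*|u-\tilde u|$ at the points $x$, $x\pm\xi$, $x\pm\xi'$. Consequently
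$$\iiint|T[v]-T[\tilde v]|\,\tilde f'\le C\big(M+\|\tilde f\|_\infty\big)\,y .$$
Duhamel's formula gives $y(t)\le C\int_0^ty$, with $C$ depending on $\tau$ and on the two solutions. Thus $y=0$. \qed

\medskip
\noindent{\bf End of the proof of Theorem \ref{t1}.}
\newline
By Lemma \ref{linf}, $a_2$ is bounded in $(0,\tau)$, so (\ref{bound}) holds with $q=2$. Lemma \ref{llim} provides a global weak solution, which inherits the bounds of Lemma \ref{linf}. Uniqueness is given by Lemma \ref{luniq}. \qed

\section{Global existence of solutions in the critical case}\label{s3}

Throughout this section we assume (\ref{H0}), (\ref{H}), (\ref{Hc}) and $f_0\in L^1\cap L^{q_0}$, and $f$ is a solution given by Lemma \ref{ltrunc}. In view of (\ref{Lq}) and (\ref{Eb}), the norm $\|f\|_q$ is controlled as long as $\int\|u\|_q\,dt$ is. We first bound this integral for a fixed exponent
\begin{equation}\label{qq}
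1<q<\min\Big\{q_0,\frac N{N-1}\Big\}.
\end{equation}
We write
$$k:=\bar q>N,\qquad\gamma:=1-\frac Nk\in(0,1),\qquad X(t):=e+\|u(t)\|_q,\qquad L(t):=\log X(t)\ge1 .$$

The proof is by duality, with a test function made of two parts. The first part solves the free backward equation and is estimated by dispersion, as in Castella and Perthame \cite{CP} and in \cite{BCGP}. The second part decreases along the characteristics fast enough to compensate for the turns due to $T^{(2)}$. Its size depends only on $\|E\|_1$, which is logarithmic in $X$.

\begin{lemma}\label{ldual}
There exist constants $\kappa,c_1\geq1$ with the following property. Let $[t_0,t_0+\frac12]\subset[0,n]$, let $\|f(t_0)\|_q\le Y$, and define
\begin{equation}\label{Z}
Z(t):=(e+Y)\exp\Big(\kappa\int_{t_0}^tL\Big)+\int_{t_0}^tX(s)\exp\Big(\kappa\int_s^tL\Big)ds .
\end{equation}
Then, for every interval $I=(t_1,t_2)\subset(t_0,t_0+\frac12)$,
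\begin{equation}\label{key}
\int_IX\,dt\le c_1|I|^\gamma Z(t_2).
\end{equation}
The constants do not depend on $t_0$ or $Y$.
\end{lemma}
{\bf Proof.} We proceed in three steps.

\emph{Step 1. The test function.} Let
$$\varphi(t,x):={\bf 1}_I(t)\Big(\frac{u(t,x)}{\|u(t)\|_q}\Big)^{q-1},$$
so that $\|\varphi(t)\|_k=1$ and $\int u\varphi\,dx=\|u(t)\|_q$ for $t\in I$. For $t\in[t_0,t_2]$ we define
$$H(t):=\kappa\exp\Big(\kappa\int_t^{t_2}L\Big),$$
with $\kappa\geq 1$ to be chosen. Notice that
\begin{equation}\label{HH}
H(t)\ge\kappa,\qquad\int_t^{t_2}LH\,ds\le\frac{H(t)}\kappa .
\end{equation}
The test function is $w:=w_0+z$, where
$$w_0(t,x,\xi):=|I|^{-\gamma}\int_t^{t_2}\varphi(s,x+(s-t)\xi)\,ds,$$
$$z(t,x,\xi):=\Big(1+\int_t^{t_2}A(s,x+(s-t)\xi,\xi)\,H(s)\,ds\Big)^{1/k}.$$
Along almost every characteristic we have
\begin{equation}\label{Dw}
\mathcal Dw=-|I|^{-\gamma}\varphi-\frac{AH}{k\,z^{k-1}} .
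\end{equation}

\emph{Step 2. Bounds for $w$.} The change of variables $\xi\mapsto x+(s-t)\xi$ and Minkowski's inequality give
$$\|w_0(t,x,\cdot)\|_{L^k(V)}\le|I|^{-\gamma}\int_{I\cap(t,t_2)}(s-t)^{-N/k}ds\le\frac1\gamma .$$
For $0\le s-t\le\frac12$ we have $|s-t\pm1|\ge\frac12$. Hence, by Lemma \ref{lE},
$$\int_VA(s,x+(s-t)\xi,\xi)\,d\xi\le c_0|V|+\sum_\pm\int_VE\big(s,x+(s-t\pm1)\xi\big)\,d\xi\le c_2L(s),$$
with $c_2$ independent of $\kappa$. We choose $\kappa:=2^k(\gamma^{-k}+|V|+c_2)$. Then (\ref{HH}) implies
\begin{equation}\label{wk}
\int_Vw^k(t,x,\xi)\,d\xi\le2^k\Big(\gamma^{-k}+|V|+c_2\frac{H(t)}\kappa\Big)\le H(t).
\end{equation}

We also need a bound in both variables. By Minkowski's inequality, $\|w_0(t)\|_k\le|V|^{1/k}$. By (\ref{AE}), $z\le z_1+z_2$, where
$$z_1^k=1+c_0\int_t^{t_2}H\,ds,\qquad z_2^k=\sum_\pm\int_t^{t_2}E\big(s,x+(s-t\pm1)\xi\big)H(s)\,ds .$$
From (\ref{Eb}) and (\ref{HH}) we get $z_1^k\le CH(t)$ and $\|z_2(t)\|_k^k\le CH(t)$. So $w(t)$ has norm at most $CH(t)^{1/k}$ in $L^\infty+L^k$, and in particular
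\begin{equation}\label{init}
\iint f(t_0)\,w(t_0)\le C(M+Y)H(t_0)^{1/k}.
\end{equation}

\emph{Step 3. Duality.} We integrate $\mathcal D(fw)$ along the characteristics and then over $\R^N\times V$. This is legitimate: the truncated kernel is bounded, so the gain and loss terms belong to $L^\infty(t_0,t_2;L^1\cap L^q)$, and $f\,\mathcal Dw$ has a sign. Using (\ref{Dw}) and $\iint f(t_2)w(t_2)\ge0$, we obtain
\begin{multline}\label{dual}
|I|^{-\gamma}\int_I\|u\|_q\,dt+\int_{t_0}^{t_2}\!\!\iint\frac{AH}{k\,z^{k-1}}\,f\\
\le\iint f(t_0)w(t_0)+\int_{t_0}^{t_2}\!\!\iiint Tf'(w-w').
\end{multline}
We split $T$ as in (\ref{split}). By convexity, $w^k\ge(z')^k+k(z')^{k-1}(w-z')$. Since $w'\ge z'$, it follows that
$$w-w'\le\frac{w^k}{k\,(z')^{k-1}} .$$
As $T^{(2)}\le A'$, and $A'$ does not depend on $\xi$, (\ref{wk}) gives
$$\int_VT^{(2)}(w-w')\,d\xi\le\frac{A'H}{k\,(z')^{k-1}} .$$
The contribution of $T^{(2)}$ is therefore absorbed by the second term on the left-hand side of (\ref{dual}).

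For $T^{(1)}$ we use H\"older's inequality, (\ref{wk}), the conservation of mass and (\ref{Eb}):
$$\iiint T^{(1)}f'(w-w')\le\int_{\R^N}u\int_VAw\,d\xi\,dx\le Ma_qH^{1/k}\le CXH^{1/k}.$$
Finally, $H(t)^{1/k}\le H(t)=\kappa\exp(\kappa\int_t^{t_2}L)$. With (\ref{init}) we arrive at
$$|I|^{-\gamma}\int_I\|u\|_q\,dt\le CZ(t_2).$$
Since $e|I|\le|I|^\gamma Z(t_2)$, this proves (\ref{key}). \qed

\begin{lemma}\label{lfirst}
For $q$ as in (\ref{qq}), estimate (\ref{bound}) holds for every $\tau$.
\end{lemma}
{\bf Proof.} We may assume that $\tau$ is an integer. Let $t_0$, $Y$ and $Z$ be as in Lemma \ref{ldual}. The function $Z$ is increasing, $Z\ge e$, and
$$\frac{dZ}{dt}=\kappa LZ+X .$$
Suppose that $Z(t_2)=2Z(t_1)$ for some $t_0\le t_1<t_2\le t_0+\frac12$, and let $\delta=t_2-t_1$. By Jensen's inequality and (\ref{key}),
\begin{align*}
\log2&=\kappa\int_{t_1}^{t_2}\log X+\int_{t_1}^{t_2}\frac XZ
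\le\kappa\delta\log\Big(\frac1\delta\int_{t_1}^{t_2}X\Big)+\frac1{Z(t_1)}\int_{t_1}^{t_2}X\\
&\le\kappa\delta\log Z(t_2)+\Big[\kappa\delta\log(c_1\delta^{\gamma-1})+2c_1\delta^\gamma\Big].
\end{align*}
The bracket tends to $0$ with $\delta$, and $\log Z\ge1$. Hence there is $c_3>0$, depending only on $\kappa$, $c_1$ and $\gamma$, such that
$$\delta\ge\frac{c_3}{\log Z(t_2)} .$$
If $Z(t_0+\frac12)\ge2^m(e+Y)$, we apply this to $m$ successive doublings and get
$$\sum_{j=1}^m\frac{c_3}{j\log2+\log(e+Y)}\le\frac12 .$$
The series diverges, so $m$ is bounded in terms of $Y$. Consequently
$$\int_{t_0}^{t_0+1/2}X\,dt\le Z(t_0+\tfrac12)\le C(Y).$$
By (\ref{Eb}) and (\ref{Lq}), $\|f(t_0+\frac12)\|_q$ is also bounded in terms of $Y$. Taking successively $t_0=0,\frac12,1,\dots$, we obtain $\int_0^\tau a_q\le C(\tau,f_0)$, and Lemma \ref{lq} applies. \qed

\medskip
To raise the exponent we use the second term in (\ref{bound}).

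\begin{lemma}\label{lboot}
Suppose that (\ref{bound}) holds for some $q\in(1,q_0)$. Then it also holds with the exponent $r$ given by
$$\frac1r=\max\Big\{\frac1{q_0},\ \frac1q-\frac1{(N+1)q\bar q}\Big\}.$$
\end{lemma}
{\bf Proof.} By (\ref{Eb}), $a_q$ and $a_1$ are bounded in $(0,\tau)$. Let $Q:=\int_VTf'\,d\xi'$ for $t\in(0,\tau)$, and $Q:=0$ for other times. By (\ref{split}) and H\"older's inequality,
$$Q\le Au+a_1^{1/\bar q}\Big(\int_VT(f')^q\,d\xi'\Big)^{1/q}\qquad\mbox{for }t\in(0,\tau).$$
Since $\|Au\|_q\le a_q\|u\|_q$, (\ref{bound}) shows that $Q$ is bounded in $L^q(\R^{1+N}\times V)$. For $t\in\R$ we define
$$F(t,x,\xi):=f_0(x-t\xi,\xi)+\int_{-\infty}^tQ(s,x-(t-s)\xi,\xi)\,ds .$$
Then $\mathcal DF=Q$, the function $F$ is bounded in $L^\infty(\R;L^q)$, and $0\le f\le F$ for $t\in(0,\tau)$.

We apply (\ref{av}), with $\sigma=1/(q\bar q)$, to $\zeta(t)F$, where $\zeta\in C_c^\infty(\R)$ equals $1$ in $[0,\tau]$. By the embedding $W^{\sigma,q}(\R^{1+N})\subset L^r(\R^{1+N})$, the density $u$ is bounded in $L^r((0,\tau)\times\R^N)$. Then (\ref{Eb}) gives $\int_0^\tau a_r\le C(\tau,f_0)$. Since $f_0\in L^r$, Lemma \ref{lq} applies. \qed

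\medskip
\noindent{\bf End of the proof of Theorem \ref{t2}.}
\newline
We start from the exponent of Lemma \ref{lfirst}. The function $1/(q\bar q)$ has a positive lower bound on compact subsets of $(1,\infty)$, so finitely many applications of Lemma \ref{lboot} give (\ref{bound}) with $q=q_0$, for every $\tau$. The theorem follows from Lemma \ref{llim}. \qed

\section{Blow-up above the critical exponent}\label{s4}

In this section we show that Theorems \ref{t1} and \ref{t2} fail for larger powers of the gradient, even without memory terms. The kernel is built for this purpose and depends explicitly on $(t,x)$, as (\ref{H0}) allows.

\begin{theorem}\label{t3}
Let $V$ be the unit ball, $p>N/(N-1)$, $\chi>0$ and $M>0$. There exist $t_*>0$, a non-negative $f_0\in C_c^\infty(\R^N\times V)$ of mass $M$, and a kernel satisfying (\ref{H0}), (\ref{HL}) and
$$0\le T[v]\le\chi|\nabla v(t,x+\xi)|^p,$$
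for which (\ref{e1})--(\ref{e3}) has a weak solution in $[0,t_*)$, bounded on compact time intervals, with
\begin{equation}\label{coll}
\int_{|x|<t_*-t}u(t,x)\,dx\ge\frac M2\qquad\mbox{for all }t<t_* .
\end{equation}
Moreover, if $q>N$, this problem has no global weak solution in $L^\infty_{loc}([0,\infty);L^1\cap L^q)$.
\end{theorem}

We first construct a linear equation whose solution collapses, and then check that the signal produced by this solution dominates the kernel. Since $(N-1)p>N$, we can fix $\ell>1$ such that
\begin{equation}\label{ell2}
(\ell-1)(N-1)p>\ell N+1 .
\end{equation}
Let $t_*\in(0,1)$ be small. For $0\leq t<t_*$ we introduce the variables
$$s:=t_*-t,\qquad y:=\frac x{s^\ell},\qquad\eta:=\frac{s\xi+(\ell+1)x}{s^\ell},\qquad\psi:=|y|^2+|\eta|^2 .$$
A direct computation gives $s\,\mathcal Dy=\eta-y$ and $s\,\mathcal D\eta=2\ell\eta-\ell(\ell+1)y$. Therefore
\begin{equation}\label{Dpsi}
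s\,\mathcal D\psi=-2|y|^2-2(\ell^2+\ell-1)\,y\cdot\eta+4\ell|\eta|^2\le\Lambda|\eta|^2,
\end{equation}
where $\Lambda:=4\ell+\frac12(\ell^2+\ell-1)^2$. For $|x|<s^\ell$ we consider the set of velocities
$$\Sigma(t,x):=\{\xi\in\R^N:\ |\eta|\le2s,\ |x+\xi|\ge s^\ell\}.$$
It is a ball of radius $2s^\ell$ minus a ball of radius $s^\ell$. Thus
\begin{equation}\label{Sig}
|\Sigma|\ge|V|s^{\ell N},\qquad |\xi|,\ |x+\xi|\le(\ell+4)s^{\ell-1}\quad\mbox{for }\xi\in\Sigma,
\end{equation}
and $\Sigma\subset V$ if $t_*$ is small. We define
$$b(t,x,\xi):=\frac\Lambda{s\,|\Sigma(t,x)|}{\bf 1}_{\Sigma(t,x)}(\xi)\qquad\mbox{if }t<t_*\mbox{ and }|x|<s^\ell,$$
and $b:=0$ otherwise. This function is bounded for $t\le\tau<t_*$. We take $0\le f_0\in C_c^\infty(\R^N\times V)$ of mass $M$, depending only on $|x|$ and $|\xi|$, and supported in $\{\psi(0,\cdot,\cdot)<\frac14\}$, which is a neighborhood of the origin.

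\begin{lemma}\label{lcoll}
Let $8\Lambda t_*^2\le1$ and let $f$ solve the linear equation (\ref{e1}) in $[0,t_*)$ with $T(t,x,\xi,\xi')=b(t,x,\xi)$. Then $u$ is radially symmetric and
$$\int_{|x|<s^\ell}u(t,x)\,dx\ge\frac M2\qquad\mbox{for all }t<t_* .$$
\end{lemma}
{\bf Proof.} Both $b$ and $f_0$ are invariant under simultaneous rotations of $x$ and $\xi$, so the symmetry follows from uniqueness. Let $\phi:=\min\{\psi,1\}$, which is bounded and Lipschitz continuous for $t\le\tau<t_*$. Then
$$\frac d{dt}\iint f\phi=\iint f\Big[\mathcal D\phi+\int_Vb'(\phi'-\phi)\,d\xi'\Big].$$
Almost everywhere on $\{\psi\ge1\}$ we have $\mathcal D\phi=0$ and $\phi'\le\phi$, so the bracket is non-positive there. On $\{\psi<1\}$ we have $|x|<s^\ell$, and $\phi'-\phi\le\psi'-\psi\le4s^2-|\eta|^2$ for $\xi'\in\Sigma$. By (\ref{Dpsi}), the bracket is then at most
$$\frac\Lambda s|\eta|^2+\frac\Lambda s\big(4s^2-|\eta|^2\big)=4\Lambda s .$$
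After integration, $\iint f\phi\le\frac M4+2\Lambda t_*^2M\le\frac M2$. Since $\phi=1$ for $|x|\ge s^\ell$, the lemma follows. \qed

\medskip
\noindent{\bf End of the proof of Theorem \ref{t3}.}
\newline
Let $f$ be as in Lemma \ref{lcoll} and $v=G*u$. By Remark \ref{rell}, $\int_{|x|<r}v\le CMr$ for $r\le1$. Let $s^\ell\le r\le(\ell+4)s^{\ell-1}$. Integrating (\ref{e2}) over the ball of radius $r$ we obtain, for $t_*$ small,
$$|\mathbb S^{N-1}|\,r^{N-1}|v_r(t,r)|\ge\int_{|x|<r}(u-\alpha v)\ge\frac M2-C\alpha Mr\ge\frac M4 .$$
In view of (\ref{Sig}), wherever $b>0$ we have
$$\chi|\nabla v(t,x+\xi)|^p\ge c\,s^{-(\ell-1)(N-1)p},\qquad b\le\frac\Lambda{|V|}s^{-\ell N-1},$$
with $c>0$ independent of $t_*$. By (\ref{ell2}), if $t_*$ is small enough, then $b\le\chi|\nabla v(t,x+\xi)|^p$ for all $t<t_*$. Hence $f$ solves the nonlinear problem with the kernel
$$T[v]:=\min\big\{b(t,x,\xi),\ \chi|\nabla v(t,x+\xi)|^p\big\},$$
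which satisfies (\ref{H0}) and (\ref{HL}).

Lemma \ref{lcoll} gives (\ref{coll}), and so $\|f(t)\|_q\to\infty$ as $t\to t_*$ for every $q>1$. By Lemma \ref{luniq}, a global weak solution in $L^\infty_{loc}([0,\infty);L^1\cap L^q)$ with $q>N$ would coincide with $f$ in $[0,t_*)$, which is impossible. \qed

\begin{remark}\rm
Superlinear growth in the second derivatives also allows collapse. For radial functions $|D^2v|\ge|v_r|/r$, so $|D^2v(t,x+\xi)|\ge c\,s^{-(\ell-1)N}$ almost everywhere on $\{b>0\}$. Given $\theta>1$, replace (\ref{ell2}) by $(\ell-1)N\theta>\ell N+1$. The same construction then gives a solution satisfying (\ref{coll}) for the kernel $\min\{b,\chi|D^2v(t,x+\xi)|^\theta\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alt} W. Alt, Biased random walk models for chemotaxis and related diffusion approximations, J. Math. Biol. 9 (1980) 147--177.

\bibitem{BC1} N. Bournaveas, V. Calvez, Global existence for the kinetic chemotaxis model without pointwise memory effects, and including internal variables, Kinet. Relat. Models 1 (2008) 29--48; arXiv:0802.2316.

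\bibitem{BC2} N. Bournaveas, V. Calvez, Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009) 1871--1895.

\bibitem{BCGP} N. Bournaveas, V. Calvez, S. Guti\'errez, B. Perthame, Global existence for a kinetic model of chemotaxis via dispersion and Strichartz estimates, Comm. Partial Differential Equations 33 (2008) 79--95; arXiv:0709.4171.

\bibitem{CP} F. Castella, B. Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, C. R. Acad. Sci. Paris S\'er. I 322 (1996) 535--540.

\bibitem{CMPS} F.A.C.C. Chalub, P.A. Markowich, B. Perthame, C. Schmeiser, Kinetic models for chemotaxis and their drift-diffusion limits, Monatsh. Math. 142 (2004) 123--141.

\bibitem{DLM} R.J. DiPerna, P.-L. Lions, Y. Meyer, $L^p$ regularity of velocity averages, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991) 271--287.

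\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988) 110--125.

\bibitem{He} L.I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972) 505--510.

\bibitem{Ho} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, Acta Math. 104 (1960) 93--140.

\bibitem{HKS} H.J. Hwang, K. Kang, A. Stevens, Global solutions of nonlinear transport equations for chemosensitive movement, SIAM J. Math. Anal. 36 (2005) 1177--1199.

\bibitem{KS} E.F. Keller, L.A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970) 399--415.

\bibitem{NT} M. Negreanu, J.I. Tello, On a parabolic-elliptic system with gradient dependent chemotactic coefficient, J. Differential Equations 265 (2018) 733--751.

\bibitem{ODA} H.G. Othmer, S.R. Dunbar, W. Alt, Models of dispersal in biological systems, J. Math. Biol. 26 (1988) 263--298.

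\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{T} J.I. Tello, Blow up of solutions for a parabolic-elliptic chemotaxis system with gradient dependent chemotactic coefficient, Comm. Partial Differential Equations 47 (2022) 307--345.

\bibitem{W} M. Winkler, A critical blow-up exponent for flux limitation in a Keller-Segel system, Indiana Univ. Math. J. 71 (2022) 1437--1465.

\end{thebibliography}

\end{document}
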